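\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\hf}{\tfrac12}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\F}[5]{\,_{#1}F_{#2}\left(\genfrac{.}{.}{0pt}{}{#3}{#4}\,;#5\right)}
\renewcommand{\Re}{\operatorname{Re}}
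\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}
\numberwithin{equation}{section}

\title{Tensor products of $\su(1,1)$-representations with complex labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The irreducible representations of $\su(1,1)$ act on Hilbert spaces for complex
values of their labels. We determine exactly when the tensor product of two
infinite-dimensional ones can be decomposed by a bounded invertible operator,
and we give the decomposition. It consists of a direct integral over principal
series with multiplicity at most two, discrete series with complex labels, and
at most one exceptional term, on which the Casimir operator may have Jordan
blocks. For a lowest and a highest weight representation the Clebsch-Gordan
coefficients are continuous dual Hahn polynomials with complex parameters. As an
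application we find that the tensor product of two non-unitarizable
representations of $SL(2,\R)$ can be unitarizable.
\end{abstract}

\maketitle

\section{Introduction}
Clebsch-Gordan coefficients for the Lie algebra $\su(1,1)$ are a classical
source of orthogonal systems of hypergeometric type, see e.g.\ Vilenkin and
Klimyk \cite{VK}. Groenevelt and Koelink \cite[Thm.~2.2]{GK} decomposed
$\pi^+_{k_1}\otimes\pi^-_{k_2}$ for $k_1,k_2>0$, and identified the coefficients
with continuous dual Hahn polynomials. For other pairs of unitary
representations see Puk\'anszky \cite{Puk} and Repka \cite{Rep} for $SL(2,\R)$,
and Groenevelt \cite{Gr2} and Tomasini and \O rsted \cite{TO} for the universal
cover. All these results concern a self-adjoint Casimir operator. In this paper
we remove the hypothesis of unitarity.

The formulas that define the representations make sense for complex labels. They
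then give all irreducible weight modules, among them the uniformly bounded
representations of Kunze and Stein \cite{KuS} and the continuations studied by
Sally \cite{Sal}. The natural substitute for unitary equivalence is similarity,
i.e.\ equivalence by a bounded invertible operator. Analytic continuation of the
unitary formulas does not settle whether such an operator exists, since that
requires estimates which are uniform in the weight, and these can fail. We find
for instance that the decomposition of \cite{GK} persists if and only if
$\Re k_1>0$, $\Re k_2>0$ and none of the numbers
\[
k_1+k_2-\hf,\qquad k_1-k_2+\hf+j\quad(j\in\Z)
\]
lies in $i\R\setminus\{0\}$. Our main result, theorem \ref{main}, gives the
necessary and sufficient condition and the decomposition for every pair of
infinite-dimensional irreducible representations. Non-unitary couplings have been
studied before when one factor is finite-dimensional, see van Tonder \cite{vT}
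and Sellaroli \cite{Sel}, and for the related canonical representations on
spaces of smooth functions and distributions, see Molchanov and Grosheva
\cite{MG}. We know of no earlier treatment of the similarity problem.

In section 2 we realize the representations by Whittaker functions, which turns
the Casimir operator of the tensor product into a hypergeometric differential
operator. For $\pi^+_{k_1}\otimes\pi^-_{k_2}$ with positive labels this idea is
due to Groenevelt \cite{Gr1}.

In section 3 we diagonalize this operator for complex parameters. In general its
domain involves gluing conditions at the singular points. Self-adjoint
conditions of this kind were studied by Neretin \cite{Ner}, and Green functions
for complex parameters on a single interval are given by Derezi\'nski and Karimi
\cite{DK}. The notion of a spectral singularity and the contour form of the
expansion go back to Naimark \cite{Nai}.

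In section 4 we prove the decomposition and the necessity of the conditions. In
section 5 we compute the coefficients for $\pi^+_{k_1}\otimes\pi^-_{k_2}$, and we
decide which tensor products of spherical uniformly bounded representations are
unitarizable.

\section{Representations with complex labels}
In this section we describe the representations and their realization by
Whittaker functions. Then we compute the Casimir operator in a tensor product.

\subsection{The Lie algebra $\su(1,1)$}
We use generators $H,B,C$ with $[H,B]=2B$, $[H,C]=-2C$, $[B,C]=H$, and the
Casimir element $\Om=-\frac14(H^2+2H+4CB)$. Let $G$ be the simply connected
group whose Lie algebra is the real span of $iH$, $B+C$ and $i(B-C)$. A vector
$v$ has weight $n$ if $Hv=2nv$. An infinite-dimensional irreducible weight
module has a basis $\{e_n\}$, indexed by its weights, with
\begin{equation}\label{action}
He_n=2ne_n,\quad Be_n=\beta_ne_{n+1},\quad Ce_{n+1}=-\beta_ne_n,\quad
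\beta_n^2=(n+\hf)^2-\nu^2 .
\end{equation}
Then $\Om=\frac14-\nu^2$. The possibilities are listed below, where
$k,\nu,\eps\in\C$. The last two columns define sets $N$ and $\Sigma$ for later
use.
\[
\begin{array}{c|c|c|c|c|c|c}
&\text{condition}&\nu&\eps&\text{weights}&N&\Sigma\\ \hline
\pi_k^\pm&2k\notin\Z_{\le0}&k-\hf&\pm k&\pm(k+\Z_{\ge0})&\{\nu\}&\{\pm\}\\
\pi^{\nu,\eps}&\cos\pi(\nu\pm\eps)\ne0&\nu&\eps&\eps+\Z&\{\nu,-\nu\}&\{+,-\}
\end{array}
\]
We complete the module to the Hilbert space in which $\{e_n\}$ is orthonormal.
The choice of the roots $\beta_n$ only affects the signs of the $e_n$. The
principal and complementary series of \cite{GK} are $\pi^{i\rho,\eps}$ and
$\pi^{\la+1/2,\eps}$ with suitable real $\rho,\la,\eps$. We call a
representation \emph{tame} if $\Re\mu>-\hf$ for all $\mu\in N$. This means
$\Re k>0$, respectively $|\Re\nu|<\hf$. The automorphism
$\vartheta\colon H\mapsto-H$, $B\leftrightarrow C$ lifts to $G$, and turns
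$\pi^\pm_k$ into $\pi_k^\mp$ and $\pi^{\nu,\eps}$ into $\pi^{\nu,-\eps}$.

Put $s=\hf+\nu$. The group $G$ acts on densities $f(\theta)(d\theta)^s$ with
$f(\theta+2\pi)=e^{2\pi i\eps}f(\theta)$, and for $f_n=e^{in\theta}$ we have
\begin{equation}\label{circle}
Hf_n=2nf_n,\qquad Bf_n=(n+s)f_{n+1},\qquad Cf_n=-(n-s)f_{n-1}.
\end{equation}
We recover \eqref{action} with $e_n=\gamma_nf_n$,
$\gamma_{n+1}^2/\gamma_n^2=(n+s)/(n+1-s)$. Since
$|\gamma_n|\asymp(1+|n|)^{\Re\nu}$, our Hilbert space is, up to an equivalent
norm, a closed invariant subspace of the Sobolev space of order $-\Re\nu$. So it
carries a continuous representation of $G$, for which the $e_n$ are analytic
vectors. We write $\cong$ for similarity of representations of $G$. A bounded
operator intertwines $G$ if it intertwines the Lie algebra on a dense submodule
of analytic vectors and maps these to analytic vectors.

\subsection{Whittaker functions}
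Let $X=\hf(H+B-C)$, $Y=\hf(H-B+C)$ and $Z=B+C=[H,X]$, so that
$\Om=-\frac14(Z^2+2XY+2YX)$. In the coordinate $x=\tan\frac\theta2$,
$|\theta|<\pi$, the density $f_n$ is $(2/(1+x^2))^sf_n$, and $iX=d/dx$. By
\cite[3.384.9]{GR} we have, for $\pm\xi>0$,
\begin{equation}\label{wn}
w_n(\xi):=\frac{|\xi|^{-\nu}}{2\pi}\int_\R\Big(\frac2{1+x^2}\Big)^s
e^{in\theta}e^{-ix\xi}\,dx
=\frac{W_{\pm n,\nu}(2|\xi|)}{|\xi|^{1/2}\,\Ga(s\pm n)},
\end{equation}
where $W$ is the Whittaker function. By analytic continuation this holds for all
$s$, in the sense of distributions on $\xi\ne0$. Whittaker's equation gives the
action of $H=X+Y$, so under $f_n\mapsto w_n$
\begin{equation}\label{diffops}
X=\xi,\qquad Y=-\partial_\xi\,\xi\,\partial_\xi+\nu^2/\xi,\qquad
Z=-2\xi\partial_\xi-1 .
\end{equation}
Let $\R_\Sigma=\{\xi\ne0:\sgn\xi\in\Sigma\}$.

\begin{prop}\label{Riesz}
For a tame representation $f_n\mapsto w_n$ extends to a bounded invertible map
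onto $L^2(\R_\Sigma)$. The product of the norms of this map and its inverse is
bounded uniformly in the following families:
\begin{enumerate}
\item $\pi_k^\pm$ with $\Re k\ge1$ and $\Im k$ fixed;
\item $\pi^{i\rho,\eps}$ with $\rho>0$ and $\eps$ fixed, if $\eps\in\R$ or
$\Re\eps\notin\hf+\Z$.
\end{enumerate}
\end{prop}
\begin{proof}
For $k>0$ the $w_n$ are the Laguerre functions, an orthogonal basis with
$\|w_{k+j}\|^2=j!/\Ga(2k+j)$. For $\nu$ real and $\eps=0$ the first statement is
the equivalence of the two standard models of the complementary series, see
\cite{Sal}. Passing from these labels to complex ones with the same $\Re\nu$
multiplies the integrand in \eqref{wn} by a constant times
\[
m(\theta)=(1+e^{\pm i\theta})^{2i\Im k},\quad\text{respectively}\quad
m(\theta)=e^{i\eps\theta}(\cos\tfrac\theta2)^{2i\Im\nu}.
\]
So we need that $m$ and $1/m$ are multipliers. Both are bounded, with derivative
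$O(1/\delta)$, where $\delta$ is the distance to $\theta=\pm\pi$. For
$0<\tau<\hf$ this gives
$\int|m(\theta)-m(\theta')|^2|\theta-\theta'|^{-1-2\tau}d\theta'
\lesssim\delta(\theta)^{-2\tau}$ on the circle. By the fractional Hardy
inequality and duality, $m$ and $1/m$ are multipliers of the Sobolev spaces of
order $|\tau|<\hf$. For $\pi^\pm_k$ they are bounded and (anti-)holomorphic in
the disc. If $\Re k\ge\hf$ they therefore act on the Hardy or Bergman space with
norm at most their supremum. This also proves (1), since
$|(2k)_j|/(2\Re k)_j$ is bounded above and below there.

In case (2) the map is unitary for the norm in which the $f_n$ are orthonormal.
The quotients $|\gamma_{n+1}/\gamma_n|^2=|n+\hf+i\rho|/|n+\hf-i\rho|$ all lie on
the same side of $1$. Their product is
$|\cos\pi(\eps+i\rho)/\cos\pi(\eps-i\rho)|$, which is bounded above and below.
\end{proof}

We also need the behaviour at $\xi=0$. For tame $\pi_k^\pm$ let $\om=1$, and let
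$\cB$ be spanned by $|\xi|^\nu1_{\pm\xi>0}$. For tame $\pi^{\nu,\eps}$ let
$\om(\xi)=1/\cos\pi(\nu\pm\eps)$ for $\pm\xi>0$, and let $\cB$ be spanned by
\[
|\xi|^{-\nu}\quad\text{and}\quad
\nu^{-1}\big(\om(\xi)^{-1}|\xi|^\nu-\cos(\pi\eps)|\xi|^{-\nu}\big).
\]
These functions are holomorphic in $\nu$, also at $\nu=0$. Expressing $W$ in
terms of ${}_1F_1$-series gives, for $0<|\nu|$, $|\Re\nu|<\hf$ and $\pm\xi>0$,
\begin{equation}\label{at0}
w_n(\xi)=\frac{2^{1/2-\nu}\Ga(2\nu)}{\Ga(s+n)\Ga(s-n)}|\xi|^{-\nu}A_1(\xi)
+\frac{2^{1/2+\nu}\Ga(-2\nu)}{\pi}\cos\pi(\nu\pm n)\,|\xi|^\nu A_2(\xi),
\end{equation}
with $A_1,A_2$ entire and equal to $1$ at $0$. Hence in every tame case $w_n$ is
a combination of elements of $\cB$ with entire coefficients.

\subsection{The Casimir operator in the tensor product}
Let $\pi_1,\pi_2$ be two of the representations above. We attach an index $1$ or
$2$ to their data, and from now on $\eps=\eps_1+\eps_2$. The tensor product
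$\pi=\pi_1\otimes\pi_2$ acts on the Hilbert space tensor product $\cH$. Let
$\cD$ be the span of the $e_{n_1}\otimes e_{n_2}$, and let $\Omb$ be the closure
of $\pi(\Om)$ on the smooth vectors.

Suppose that both factors are tame, so that $\cH$ is an $L^2$-space of functions
$v(\xi_1,\xi_2)$. We make the unitary substitution
\[
V(P,u)=|P|^{1/2}v\big(Pu,P(1-u)\big).
\]
The chain rule and \eqref{diffops} give, on $\cD$,
\begin{equation}\label{coupled}
X=P,\quad Y=-\partial_PP\partial_P+L/P,\quad Z=-2P\partial_P-1,\quad
\Om=\tfrac14-L,
\end{equation}
\[
L=-\partial_u\,u(1-u)\,\partial_u+\frac{\nu_1^2}u+\frac{\nu_2^2}{1-u}+\frac14 .
\]
For $P>0$ the variable $u$ runs over
$I_+=\{u:u\in\R_{\Sigma_1},\ 1-u\in\R_{\Sigma_2}\}$. Put
$\om(u)=\om_1(u)\om_2(1-u)$ and
\[
(y,\tilde y)=\int_{I_+}y\tilde y\,\om\,du,\qquad
[y,\tilde y]=\om\,u(1-u)(y\tilde y'-y'\tilde y).
\]
We define $L_+$ as $L$ on those $y\in L^2(I_+)$ with $Ly\in L^2(I_+)$ that satisfy
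the following conditions at the points $0,1$ in the closure of $I_+$. With $y$
extended by zero, $[y,b]$ has equal one-sided limits at $u=0$ for all
$b\in\cB_1$, and $[y,b(1-\cdot)]$ has equal one-sided limits at $u=1$ for all
$b\in\cB_2$. The functions $V(P,\cdot)$, $v\in\cD$, $P>0$, belong to this domain,
and the points $0,1$ give no contribution to Green's formula. For $P<0$ we get
$I_-$ and $L_-$, which are $I_+$ and $L_+$ for the pair
$\pi_1\circ\vartheta,\pi_2\circ\vartheta$.

An \emph{end} is a sign $\si\in\Sigma_1$ with $-\si\in\Sigma_2$. It corresponds
to the infinite end of $I_\pm$ where $\sgn\xi_1=\si$. There $\om$ has the value
$\om_\si=\om_1(\si)\om_2(-\si)$. Let $d\in\{0,1,2\}$ be the number of ends. The
two conditions in the main theorem are as follows.
\begin{enumerate}
\item[(A)] Both $\pi_1$ and $\pi_2$ are tame.
\item[(B)] If $d\ge1$, then in the list of numbers
\[
\eps+\hf+j\quad(j\in\Z),\qquad \mu_1+\mu_2+\hf\quad(\mu_1\in N_1,\ \mu_2\in N_2)
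\]
none lies in $i\R\setminus\{0\}$, and at most one is $0$.
\end{enumerate}
Under (A) at most one pair $(\mu_1,\mu_2)$ has $\Re(\mu_1+\mu_2)\le-\hf$. If
$d\ge1$ and this inequality holds strictly for some pair, we put
\[
\nu_0=-\mu_1-\mu_2-\hf,\qquad\text{so that }0<\Re\nu_0<\hf .
\]
Otherwise $\nu_0$ is not defined. Finally, let
\[
K_+=\begin{cases}
k_1+k_2+\Z_{\ge0},&\text{both factors are of type }\pi^+,\\
\{k\in\eps-\Z_{\ge0}:\Re k>\hf\},&\text{one is of type $\pi^+$ and one of type }\pi^-,\\
\{k\in\eps+\Z:\Re k>\hf\},&d\ge1\text{ and neither is of type }\pi^-,\\
\emptyset,&\text{otherwise,}
\end{cases}
\]
and let $K_-$ be the set $K_+$ for the pair
$\pi_1\circ\vartheta,\pi_2\circ\vartheta$.

\section{Spectral analysis of the hypergeometric operator}
In this section we assume (A) and diagonalize $L=L_+$ on $I=I_+$. The results
apply to $L_-$ as well. From now on $\nu$ is the spectral parameter in
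$Ly=\nu^2y$.

\subsection{The resolvent}
We discard the case $I=\emptyset$. Up to the symmetry $u\leftrightarrow1-u$,
$\pi_1\leftrightarrow\pi_2$, and ignoring the points $0,1$, the set $I$ is
$(0,1)$, $(1,\infty)$, $(-\infty,1)$ or $\R$. We use the solutions
\begin{equation}\label{frob}
y_0^\mu=|u|^\mu(1-u)^{\nu_2}
\F21{\hf+\mu+\nu_2+\nu,\ \hf+\mu+\nu_2-\nu}{1+2\mu}{u},\qquad\mu=\pm\nu_1,
\end{equation}
their mirror images $y_1^\mu\sim|1-u|^\mu$, $\mu=\pm\nu_2$, and
$y_{\pm\infty}=|u|^{-1/2-\nu}(1+O(1/u))$, $u\to\pm\infty$.

Let $y_l$ be the solution that equals $y_{-\infty}$, $y_0^{\nu_1}$ or
$y_1^{\nu_2}$ near the left end of $I$, whichever applies, and that satisfies the
conditions at the interior singular points. Define $y_r$ likewise from the right
end. Both are holomorphic in the labels and in $\Re\nu>-\hf$. Their Wronskian
$\cW(\nu)=[y_r,y_l]$ is constant on $I$. Put $r(x)=1/\Ga(\hf+\nu+x)$.

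\begin{prop}\label{wronsk}
Up to a non-zero factor independent of $\nu$,
\[
\cW(\nu)=\begin{cases}
r(\nu_1+\nu_2)/\Ga(\hf+\nu_1+\nu_2-\nu),&I=(0,1),\\
\Ga(1+2\nu)\,r(\nu_2+\nu_1)r(\nu_2-\nu_1),&I=(1,\infty),\\
\Ga(1+2\nu)\,r(\nu_2+\nu_1)r(\nu_2-\nu_1)\cos\pi(\nu-\eps),&I=(-\infty,1),\\
\Ga(1+2\nu)^2\prod_{\pm,\pm}r(\pm\nu_1\pm\nu_2)\,\cos\pi(\nu-\eps),&I=\R.
\end{cases}
\]
\end{prop}
\begin{proof}
Assume first that $2\nu_1,2\nu_2\notin\Z$. The connection formulas of Gauss
\cite[\S2.10]{Erd} and the reflection formula give
\begin{align}
y_{-\infty}&=\Ga(1+2\nu)\sum_{\mu=\pm\nu_1}\Ga(2\mu)\,r(\mu+\nu_2)r(\mu-\nu_2)\,
y_0^{-\mu},&&u<0,\label{con1}\\
y_0^{\mu_1}&=\sum_{\mu=\pm\nu_2}\Ga(1+2\mu_1)\Ga(2\mu)
\frac{r(\mu_1+\mu)\cos\pi(\nu-\mu_1-\mu)}{\pi\,r(-\mu_1-\mu)}\,y_1^{-\mu},
&&0<u<1,\label{con2}
\end{align}
and their mirror images. Since $[y_1^\mu,y_1^{-\mu}]=2\mu\om$, the first two
cases follow.

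If $0$ is an interior point, passing from $u<0$ to $u>0$ multiplies the
coefficient of $y_0^{-\mu}$ by $\cos\pi(\eps_1-\mu)/\cos\pi(\eps_1-\nu_1)$.
Combine this with \eqref{con1}, \eqref{con2} and
\[
\sum_{\mu_1=\pm\nu_1}\frac{\cos\pi(\eps_1-\mu_1)\cos\pi(x+\mu_1)}{\sin2\pi\mu_1}
=\sin\pi(\eps_1-x).
\]
On $(0,1)$ we obtain
\[
y_l=\frac{\Ga(1+2\nu)}{\cos\pi(\eps_1-\nu_1)}\sum_{\mu=\pm\nu_2}\Ga(2\mu)\,
r(\mu+\nu_1)r(\mu-\nu_1)\sin\pi(\eps_1+\mu-\nu)\,y_1^{-\mu}.
\]
This gives the third case, where $y_r=y_1^{\nu_2}$ and $\eps=\eps_1+\nu_2+\hf$.
In the fourth case we have on $(0,1)$
\[
y_r=\frac{\Ga(1+2\nu)}{\cos\pi(\eps_2-\nu_2)}\sum_{\mu=\pm\nu_2}\Ga(2\mu)\,
r(\mu+\nu_1)r(\mu-\nu_1)\cos\pi(\eps_2-\mu)\,y_1^{-\mu},
\]
and we use
\[
\sum_{\mu=\pm\nu_2}\frac{\cos\pi(\eps_2+\mu)\sin\pi(\eps_1+\mu-\nu)}{\sin2\pi\mu}
=\cos\pi(\eps-\nu).
\]
The omitted factors are products of powers of $\pi$, signs, $\Ga(1+2\nu_j)$ and
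$1/\cos\pi(\eps_j\pm\nu_j)$. So the result extends by continuity to all tame
labels.
\end{proof}

For $\Re\nu>0$ and $\cW(\nu)\ne0$, the inverse of $L-\nu^2$ has the kernel
\begin{equation}\label{green}
y_l\big(\min(u,u')\big)\,y_r\big(\max(u,u')\big)/\cW(\nu)
\end{equation}
with respect to $\om\,du'$. It is bounded by Schur's test. Indeed, at an infinite
end the kernel is $O\big(|uu'|^{-1/2}e^{-\Re\nu\,|\log(u/u')|}\big)$, and near
$0$ and $1$ it is bounded or square integrable. Eigenspaces are one-dimensional.
Hence a zero $\nu$ of $\cW$ with $\Re\nu>0$ gives an eigenvalue $\nu^2$ with one
Jordan block, whose size is the order of the zero. We write $E_\nu$ for the Riesz
projection. Proposition \ref{wronsk} gives the following.
\begin{itemize}
\item If $I=(0,1)$, then \eqref{green} is meromorphic in $\nu^2\in\C$, and the
spectrum consists of the simple eigenvalues $(k-\hf)^2$, $k\in K_+$.
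\item If $d\ge1$, the zeros in $\Re\nu>0$ are $k-\hf$, $k\in K_+$, and $\nu_0$.
They are simple, except for a double zero if $\nu_0+\hf\in K_+$. There are no
eigenvalues in $(-\infty,0]$, since then no solution is square integrable at
infinity.
\item If $d\ge1$, condition (B) says precisely that $\nu/\cW(\nu)$ has no pole on
$i\R$, both for $L_+$ and for $L_-$.
\end{itemize}

For an end $\si$ put $\psi_\si(\nu)=-2\nu\om_\si y_l/\cW(\nu)$ if it is the right
end, and $\psi_\si(\nu)=-2\nu\om_\si y_r/\cW(\nu)$ if it is the left end. This
solution satisfies all conditions at $0$ and $1$. Taking Wronskians, we see that
for $\nu\in i\R$ it behaves at the end $\si'$ as
\begin{equation}\label{psi}
\psi_\si(\nu)=|u|^{-1/2}\big(\delta_{\si\si'}|u|^\nu+S_{\si\si'}(\nu)|u|^{-\nu}\big)
+O(|u|^{-3/2}).
\end{equation}
The coefficient $S_{\si\si'}$ is holomorphic wherever $\nu/\cW(\nu)$ is.

\subsection{Estimates for large $\nu$}
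\begin{prop}\label{bessel}
For $R$ large the projections with $|\nu|\ge R$ have the form
$E_\nu\ph=(\ph,\eta_\nu)\tilde\eta_\nu$, and
\[
\sum_\si\int_{|\rho|\ge R}|(\ph,\psi_\si(i\rho))|^2d\rho
+\sum_{|\nu|\ge R}\big(|(\ph,\eta_\nu)|^2+|(\ph,\tilde\eta_\nu)|^2\big)
\lesssim\|\ph\|^2 .
\]
Both $R$ and the implied constant are locally uniform in the labels.
\end{prop}
\begin{proof}
The functions constructed below are holomorphic in the labels. By the maximum
principle on small polydiscs in $(\nu_1,\nu_2)$, it suffices to prove the estimate
uniformly on compact sets of labels with $2\nu_1,2\nu_2\notin\Z$.

On each side of $0$, write a solution as $\sum_\mu a_\mu\nu^{2\mu}y_0^\mu$, and
similarly at $1$. We call the largest $|a_\mu|$ its \emph{size}. Let
$\kappa=4^\nu\nu^{1/2}$. For $\Re\nu\ge0$, $|\nu|\to\infty$, Stirling's formula
gives $r(x)\sim r(0)\nu^{-x}$ and $\Ga(1+2\nu)r(0)^2\sim\kappa/\sqrt\pi$.
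Rescale $y_l,y_r$ to $\hat y_l,\hat y_r$, by dividing by $\kappa$ for an infinite
end and multiplying by $\nu^{2\nu_j}$ for a finite end. Let $\hat\cW$ be their
Wronskian.

If $I=(1,\infty)$, then $\hat y_l$ has size $1$ and $|\hat\cW|\asymp1$. In the
other cases \eqref{con1} and \eqref{con2} show that $\hat y_l,\hat y_r$ have size
$O(e^{\pi|\Im\nu|})$. Moreover $\hat\cW$ is $\cos\pi(\nu-\eps)$ times a
holomorphic function of modulus $\asymp1$. So the large zeros are simple and lie
in $\eps-\hf+\Z$, and by \eqref{green} we can take
$\eta_\nu=\nu^{1/2}\hat y_l$ and
$\tilde\eta_\nu=-2\nu^{1/2}\hat y_r/\hat\cW'(\nu)$. Thus each of
$\psi_\si(i\rho)$, $\eta_\nu$, $\tilde\eta_\nu$ is a solution $y$ of size
$O(|\nu|^{1/2})$, in which only exponents $\mu\in N_1$, $\mu\in N_2$ occur.

Cut $I$ at $0,\hf,1$, and consider by symmetry a piece adjacent to $0$. Put
$u=\sin^2t$ and $\la=2\nu$ on $(0,1)$, and $u=-\sinh^2t$ and $\la=2i\nu$ on
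$(-\infty,0)$. Then $U=|du/dt|^{1/2}y$ satisfies $U''=(q-\la^2)U$, where
\[
q=\frac{4\nu_1^2-\frac14}{\sin^2t}+\frac{4\nu_2^2-\frac14}{\cos^2t},
\quad\text{respectively}\quad
q=\frac{4\nu_1^2-\frac14}{\sinh^2t}-\frac{4\nu_2^2-\frac14}{\cosh^2t}.
\]
On the piece $|q|\lesssim t^{-2}$. Fix a large $x_0$. For $|\nu|t\le x_0$ we have
$|u|\lesssim|\nu|^{-2}$, so the series in \eqref{frob} is bounded, and so is
$u\partial_u$ of it. As $\Re\mu>-\hf$, there is an $\alpha\in[0,\hf)$ with
\[
|U|+t|U'|\lesssim(|\nu|t)^{-\alpha},\qquad|\nu|t\le x_0 .
\]
For $|\nu|t\ge x_0$ there are two cases.

First let $\Im\la$ be bounded. This happens for $\psi_\si$ on the unbounded
pieces, where $\la$ is real, and for the eigenfunctions on the bounded pieces.
The integral of $|q/\la|$ from $t$ to the end of the piece is $O(1/|\nu t|)$.
Variation of constants and Gronwall's inequality give
$U=c_+e^{i\la t}+c_-e^{-i\la t}+O(1/|\nu t|)$ with $c_\pm=O(1)$.

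In the remaining case $\Re\la$ is bounded. Where the $t$-distance to the singular
points is at least $x_0/|\nu|$, we have $\Re(q-\la^2)\ge2|\nu|^2$, and therefore
$(|U|^2)''\ge4|\nu|^2|U|^2$. On $(0,1)$ the function $U$ is $O(1)$ at both ends
of this region. On an unbounded piece it is $O(1)$ at one end and tends to $0$ at
the other, being an eigenfunction. The maximum principle gives
$|U|\lesssim e^{-|\nu|t}$ on the piece.

So on every piece
\[
U=c_+e^{i\la t}+c_-e^{-i\la t}+O\big(h(|\nu|t)\big),\qquad
h(x)=\min(x^{-\alpha},x^{-1}),
\]
with $c_\pm$ bounded, and $c_\pm=0$ in the second case. The exponentials are
controlled by Plancherel's theorem, or by Bessel's inequality for Fourier series.
The kernel $h(xt)$ is bounded on $L^2(0,\infty)$ by Schur's test, because
$\int_0^\infty h(x)x^{-1/2}dx<\infty$. As $h$ decreases, this also bounds the sum
over the eigenvalues.
\end{proof}

\subsection{The eigenfunction expansion}
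\begin{prop}\label{diag}
Assume \textup{(A)} and \textup{(B)}. The map
\[
\mathcal F\ph=\Big(\big(\rho\mapsto(\ph,\psi_\si(i\rho))\big)_\si,\
(E_\nu\ph)_\nu\Big)
\]
extends to a bounded invertible operator from $L^2(I)$ onto the orthogonal sum
$L^2(0,\infty)^d\oplus\bigoplus_\nu\ran E_\nu$. On the first summand $L$ becomes
multiplication by $-\rho^2$.
\end{prop}
\begin{proof}
For $\ph,\chi\in C_c^\infty(I)$, the function
$\Phi(\nu)=((L-\nu^2)^{-1}\ph,\chi)$ is meromorphic in $\Re\nu>-\hf$ by
\eqref{green}. Near the end $\si$, the function $(L-\nu^2)^{-1}\ph$ equals
$-(\ph,\psi_\si(\nu))/(2\nu\om_\si)$ times the solution $y_{\pm\infty}$ belonging
to that end. Apply Green's formula to this function and to the continuation of
$(L-\nu^2)^{-1}\chi$ to $-\nu$. The result is
\begin{equation}\label{jump}
\frac\rho{\pi i}\big(\Phi(i\rho)-\Phi(-i\rho)\big)
=\frac1{2\pi}\sum_\si\om_\si^{-1}(\ph,\psi_\si(i\rho))(\chi,\psi_\si(-i\rho))
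=:J(\rho).
\end{equation}
Let $\mathcal C_R$ be the half circle from $-iR$ to $iR$ in $\Re\nu\ge0$, with $R$
large and no zero of $\cW$ on $\mathcal C_R$. We claim that under (A) alone
\begin{equation}\label{parseval}
(\ph,\chi)=\sum_{|\nu|>R}(E_\nu\ph,\chi)+\int_R^\infty J(\rho)\,d\rho
-\frac1{\pi i}\int_{\mathcal C_R}\Phi(\nu)\,\nu\,d\nu .
\end{equation}
The right hand side is independent of $R$ by Cauchy's theorem. By proposition
\ref{bessel} it is holomorphic in the labels, and for fixed types of
$\pi_1,\pi_2$ the tame labels form a connected open set. If all labels are real
and $\om>0$, then \eqref{green} is real and symmetric for $\nu>0$, so $L$ is
self-adjoint in $L^2(I,\om\,du)$. In that case \eqref{parseval} is Stone's
formula, the last term being the spectral projection for $(-R^2,R^2)$. These
labels form a non-empty open subset of the real labels, which proves the claim.

Under (B) we can shrink $\mathcal C_R$ to the imaginary axis, collecting finitely
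many residues. (If $d=0$, the last term in \eqref{parseval} is simply a sum of
residues in $\nu^2$.) Hence
\begin{equation}\label{parseval2}
(\ph,\chi)=\sum_\nu(E_\nu\ph,E_\nu\chi)+\int_0^\infty J(\rho)\,d\rho .
\end{equation}
For $|\rho|\le R$, by (B) and \eqref{psi}, $\psi_\si(i\rho)$ is a bounded
combination of $|u|^{-1/2\pm i\rho}$ at the ends, plus a remainder that is bounded
in $L^2(I)$. Together with the Mellin-Plancherel theorem and proposition
\ref{bessel}, this shows that $\mathcal F$ is bounded, also with $-\rho$ in place
of $\rho$. Now \eqref{parseval2} gives $\|\ph\|\lesssim\|\mathcal F\ph\|$, so the
range is closed.

By Green's formula the first component of $\mathcal F$ intertwines $(L-z)^{-1}$
with multiplication by $(-\rho^2-z)^{-1}$. So it vanishes on each $\ran E_\nu$,
and the range of $\mathcal F$ is the sum of $\bigoplus\ran E_\nu$ and a closed
subspace $M\subset L^2(0,\infty)^d$. By the Stone-Weierstrass theorem $M$ is
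invariant under multiplication by $C_0[0,\infty)$, so it is a direct integral of
subspaces of $\C^d$. By \eqref{psi} the $\psi_\si(i\rho)$ are linearly independent
for each $\rho>0$. Hence these subspaces are all of $\C^d$ almost everywhere.
\end{proof}

\section{Decomposition of the tensor product}
In this section we identify the spectral subspaces of $\Omb$ as representations
of $G$. Then we show that conditions (A) and (B) cannot be weakened.

\subsection{Two lemmas}
\begin{lem}\label{closure}
The space $\cD$ is dense in the Fr\'echet space of smooth vectors. Under
\textup{(A)}, $\frac14-\Omb=(1\otimes L_+)\oplus(1\otimes L_-)$, the two terms
acting on $P>0$ and on $P<0$.
\end{lem}
\begin{proof}
A dense $G$-invariant subspace of smooth vectors is dense in the space of all
smooth vectors \cite[Thm.~1.3]{Pou}. This applies to the algebraic tensor product
of the spaces of smooth vectors of $\pi_1$ and $\pi_2$, in which $\cD$ is dense.
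So $\cD$ is a core for $\Omb$, and \eqref{coupled} gives the inclusion
``$\subset$''. If $\frac14-z$ is in the resolvent sets of $L_\pm$, then $\Omb-z$
is injective with closed range. It remains to show that this range is dense.

Let $v$ annihilate it, for the bilinear form in which the
$e_{n_1}\otimes e_{n_2}$ are orthonormal. By \eqref{action} the transpose of
$\pi(g)$ is $\pi(\vartheta(g)^{-1})$. So $\pi(F)v$ annihilates the range for every
$F\in C_c^\infty(G)$. It is a smooth vector and $\Om$ is its own transpose, so it
lies in the kernel of $\Omb-z$. Hence $\pi(F)v=0$ for all $F$, and $v=0$.
\end{proof}

\begin{lem}\label{ident}
Let $G$ act continuously on $L^2(0,\infty)$, with weights in $k+\Z$, $\Re k>0$,
and with the weight vectors spanning a dense subspace. Suppose that the action on
smooth vectors is \eqref{diffops} with $\nu=k-\hf$. Then the map of proposition
\ref{Riesz} is a similarity from $\pi^+_k$ to this representation.
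\end{lem}
\begin{proof}
A smooth vector of weight $m$ is a square integrable solution of Whittaker's
equation, so it is a multiple of $\xi^{-1/2}W_{m,\nu}(2\xi)$. On it $B$ acts as
$-\xi\partial_\xi+\xi-m-\hf$, whose kernel $\xi^{-m-1/2}e^\xi$ is not square
integrable. So all large $m\in k+\Z$ are weights. Since $BC=-\beta_m^2\neq0$ on
weight $m+1$ for $m\in k+\Z_{\ge0}$, all these $m$ are weights. The corresponding
$w_m$ span a dense subspace by proposition \ref{Riesz}. As the weight projections
are continuous, there are no other weights.
\end{proof}

\subsection{The main theorem}
\begin{thm}\label{main}
Let $\pi_1,\pi_2$ be infinite-dimensional irreducible representations
\eqref{action} with arbitrary complex labels. The following are equivalent.
\begin{enumerate}
\item $\Omb$ is similar to the orthogonal sum of a normal operator and a bounded
operator that satisfies a polynomial equation.
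\item Conditions \textup{(A)} and \textup{(B)} hold.
\end{enumerate}
If they fail, then $\pi_1\otimes\pi_2$ is not similar to any direct integral of
representations in which $\Om$ acts by scalars. If they hold, then
\begin{equation}\label{decomp}
\pi_1\otimes\pi_2\cong d\cdot\int_{(0,\infty)}^\oplus\pi^{i\rho,\eps}\,d\rho
\ \oplus\bigoplus_{k\in K_+}\pi^+_k\ \oplus\bigoplus_{k\in K_-}\pi_k^-
\ \oplus\ \pi^{\nu_0,\eps},
\end{equation}
where the last term is present only if $\nu_0$ is defined. There is one
exception. If $k=\nu_0+\hf\in K_\pm$, then the terms $\pi_k^\pm$ and
$\pi^{\nu_0,\eps}$ are replaced by one indecomposable representation. Its
composition factors are $\pi^\pm_k$, $\pi^\mp_{1-k}$, $\pi_k^\pm$, and on it
$\Omb-k(1-k)$ is bounded and non-zero, with square zero.

The component of the intertwiner in the direct integral belonging to the end $\si$
is
\begin{multline}\label{CG}
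\La_\si(f_{n_1}\otimes f_{n_2})(\rho)=\om_\si\,2^{i\rho-1/2}\,
\frac{\Ga(\hf+i\rho+m)\Ga(\hf+i\rho-m)}{\Ga(2i\rho)}\\
\times\Big(\int_0^\infty w_{n_1}(\si\xi)\,w_{n_2}(-\si\xi)\,\xi^{i\rho-1/2}d\xi\Big)f_m,
\qquad m=n_1+n_2,
\end{multline}
continued analytically in the labels if the integral diverges.
\end{thm}

\begin{proof}
\emph{Step 1: the spectral decomposition.}
Assume (A) and (B). By lemma \ref{closure} and proposition \ref{diag}, $\cH$ is
mapped boundedly and invertibly onto the orthogonal sum of $d$ copies of
$L^2(\R\times(0,\infty),dP\,d\rho)$ and of the spaces
\[
\cH_\nu=L^2(0,\infty)\otimes\ran E_\nu^+\ \oplus\ L^2(-\infty,0)\otimes\ran E_\nu^-,
\]
where $E^\pm_\nu$ belongs to $L_\pm$. At most one eigenvalue of $L_\pm$ is not
simple, so (1) holds.

\emph{Step 2: the continuous part.}
Fix $\rho>0$, and let $v=f_{n_1}\otimes f_{n_2}$. The component belonging to $\si$
is
\[
Tv(P)=(V(P,\cdot),\psi_\si(i\rho))
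=\int v(\xi,P-\xi)\,|P|^{-1/2}\psi_\si(i\rho)(\xi/P)\,\om\,d\xi,
\]
with $\psi_\si$ taken for $L_{\sgn P}$. By Green's formula $T$ intertwines
\eqref{coupled} with \eqref{diffops} for $\nu=i\rho$, on $P\ne0$. Further $Tv$ is
square integrable on $|P|\ge1$, because $(1+|\xi_1|)v$ and $\psi_\si/(1+|u|)$ are
square integrable. Hence $Tv=c_\pm w_m$ on $\pm P>0$, where $w_m$ belongs to
$\pi^{i\rho,\eps}$. This argument works for all tame labels outside the proper
analytic subset where $\cos\pi(\eps\pm i\rho)$ or one of the Wronskians at $i\rho$
vanishes. There the $c_\pm$ are holomorphic, if we keep $n_j-\eps_j$ fixed.

We claim that $c_+$ and $c_-$ both equal the coefficient in \eqref{CG}. By analytic
continuation we may assume that $\nu_j\in i\R\setminus\{0\}$ for a factor
$\pi^{\nu_j,\eps_j}$, and that $\Re\nu_j>0$ for a factor $\pi^\pm_{k_j}$. Then
$w_{n_1},w_{n_2}$ are bounded and decay exponentially, and
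$|\psi_\si|\lesssim|u|^{-1/2}$. By \eqref{psi} and dominated convergence we get,
for $P\to0$ from either side,
\[
Tv(P)=|P|^{-i\rho}\,\om_\si\int_0^\infty v(\si\xi,-\si\xi)\,\xi^{i\rho-1/2}d\xi
+c'_\pm|P|^{i\rho}+o(1)
\]
with constants $c'_\pm$. Comparison with \eqref{at0} proves the claim.

By (B) and proposition \ref{Riesz}(2), $L^2(dP\,d\rho)$ is the space of
$\int^\oplus\pi^{i\rho,\eps}d\rho$, up to an equivalent norm. We have shown that
$\La_\si$ intertwines the Lie algebra on $\cD$. After restriction to a bounded
interval of $\rho$'s the images of $\cD$ are analytic vectors. So $\La_\si$
intertwines $G$.

\emph{Step 3: the discrete part.}
The projection onto $\cH_\nu$ is a Riesz projection of $\Omb$, so it commutes with
$G$. By lemma \ref{closure}, the formulas \eqref{coupled} hold as distributions on
$P\ne0$ for the smooth vectors of $\cH_\nu$ and of its closed subquotients. Put
$k=\nu+\hf$. There are four cases.

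(a) Let $\nu\ne\nu_0$, and let $k$ lie in just one of $K_\pm$. Then
$\cH_\nu\cong\pi_k^\pm$ by lemma \ref{ident} or its image under $\vartheta$.

(b) Let $k\in K_+\cap K_-$. Then $2k\in\Z$ and $\nu\ge\hf$. Now
$\xi^{-1/2}W_{m,\nu}(2\xi)$ is square integrable only for $m\in k+\Z_{\ge0}$. So
every weight vector is supported on one half line, the two summands of $\cH_\nu$
are invariant, and $\cH_\nu\cong\pi^+_k\oplus\pi^-_k$.

(c) Let $\nu=\nu_0$ and $k\notin K_+\cup K_-$. We first check that
$\pi^{\nu_0,\eps}$ is irreducible. Suppose that $k\in\eps+\Z$; the case
$k\in-\eps+\Z$ is symmetric. As $k\notin K_+$, one factor, say $\pi_2$, is of type
$\pi^-$. Then $\hf-\mu_1-\eps_1\in\Z$. For $\pi_1=\pi^{\nu_1,\eps_1}$ this
contradicts irreducibility, and for $\pi_1=\pi^+_{k_1}$ it contradicts
$0<\Re k_1<\hf$.

Here $\cH_\nu=L^2(\R)$, and a vector of weight $m$ equals $c_\pm w_m$ on $\pm P>0$.
Applying $B$ and $C$, we see that the space of pairs $(c_+,c_-)$ that occur does
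not depend on $m$. By density it contains a pair with $c_+c_-\ne0$. By proposition
\ref{Riesz} the corresponding vectors span a dense subspace, so there are no other
weight vectors. Hence $\cH_\nu\cong\pi^{\nu_0,\eps}$.

(d) Let $\nu=\nu_0$ and, say, $k\in K_+$. Then $k\notin K_-$, because
$\hf<\Re k<1$. So $E^+_\nu$ has rank two and $E^-_\nu$ has rank one. The operator
$Q=\Omb-k(1-k)$ on $\cH_\nu$ is bounded, commutes with $G$, and $Q^2=0$. We have
\[
\cH_\nu/\ker Q\cong\ran Q=L^2(0,\infty),\qquad\ker Q/\ran Q=L^2(-\infty,0).
\]
By lemma \ref{ident} these are $\pi^+_k$ and $\pi^-_{1-k}$. In a direct sum
decomposition of $\cH_\nu$, the summand on which $Q\ne0$ contains both factors
$\pi^+_k$. If it does not contain $\pi^-_{1-k}$, then $C$ kills its vectors of
weight $k$, and hence so does $Q$. This is impossible, so $\cH_\nu$ is
indecomposable.

For large $\Re k$ the similarities in (a) and (b) are uniform by proposition
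\ref{Riesz}(1). This proves \eqref{decomp}.

\emph{Step 4: \textup{(1)} implies \textup{(A)}.}
We show that $\pi_1$ is tame; the argument for $\pi_2$ is the same. Using
$\vartheta$, we may assume that the weights of $\pi_2$ are unbounded above. Choose
its roots with $\beta_n/n\to-1$. For a finite sum $v=\sum v_ne_n$ in $\pi_1$ and
large $m\in\eps+\Z$, put $v_{(m)}=\sum v_n\,e_n\otimes e_{m-n}$. On $\cD$ the
Casimir element acts as
\begin{equation}\label{DeOm}
\Om\otimes1+1\otimes\Om-\hf H\otimes H-B\otimes C-C\otimes B,
\end{equation}
so that
\begin{equation}\label{limit}
\big\|(-2m)^{-j}\,\Omb^jv_{(m)}-(X^jv)_{(m)}\big\|\to0,\qquad j=1,2,\quad
\Re m\to\infty .
\end{equation}
By (1) there is an equivalent inner product on $\cH$, and an operator $A$ which is
normal for it, such that $\Omb^j-A^j$ is bounded for $j=1,2$. The Cauchy-Schwarz
inequality for $x$ and $(A-A^*)x$ gives
\begin{equation}\label{convex}
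2\big(\Im\langle Ax,x\rangle\big)^2\le
\|x\|^2\big(\|Ax\|^2-\Re\langle A^2x,x\rangle\big),\qquad x\in\operatorname{dom}A^2 .
\end{equation}
The limit of $\langle v_{(m)},\tilde v_{(m)}\rangle$ along an ultrafilter is an
equivalent inner product on the space of $\pi_1$. By \eqref{limit}, inequality
\eqref{convex} holds for it with $A$ replaced by $X$, first on finite sums and then
on all smooth vectors. This says that $\log\|\pi_1(\exp itX)v\|^2$ is convex in
$t$. It is also $\lesssim\log(2+|t|)$, since $\exp(itX)$ is conjugate to
$\exp(\pm iX)$ by $\exp(\tau Z)$ with $\tau=O(\log|t|)$. So it is constant, and
$\pi_1(\exp itX)$ is unitary for the new inner product.

Consequently, the $n$-th Fourier coefficient of $\pi_1(\exp itX)f_n$ is, as a
function of $t$, the Fourier transform of a finite measure. In the coordinate $x$,
this coefficient is the integral of a translate of $f_n(d\theta)^s$ against
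$f_{-n}(d\theta)^{1-s}$, where $s=\hf+\nu_1$. By \eqref{wn} the measure has on
$\pm\xi>0$ a density proportional to
\[
\frac{W_{\pm n,\nu_1}(2|\xi|)^2}{|\xi|\,\Ga(\hf+\nu_1\pm n)\Ga(\hf-\nu_1\pm n)} .
\]
For $\pi^\pm_k$ and $n=\pm k$ this is a non-zero multiple of
$|\xi|^{2k-1}e^{-2|\xi|}$. For $\pi^{\nu_1,\eps_1}$ with $\Re\nu_1\ne0$ its modulus
is $\asymp|\xi|^{-2|\Re\nu_1|}$ near $0$. Integrability forces $\pi_1$ to be tame.

\emph{Step 5: \textup{(1)} implies \textup{(B)}.}
By step 4 we can use section 3. Suppose that (B) fails, so that $\nu/\cW(\nu)$ has
a pole $i\rho_0\in i\R$ for $L_+$ or for $L_-$. Put $z_0=-\rho_0^2$. Choose
$\ph,\chi$ with $\ph$ supported to the left of $\chi$, such that the numerator of
$\Phi=(\ph,y_l)(\chi,y_r)/\cW$ does not vanish at $i\rho_0$. Then
$(\nu^2-z_0)\Phi(\nu)$ does not tend to $0$ as $\nu\to i\rho_0$.

On the other hand, $z_0$ is not an eigenvalue of $\frac14-\Omb$, and the spectrum
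near $z_0$ is real. Under (1), the spectral theorem then gives
$(z-z_0)(\frac14-\Omb-z)^{-1}\to0$ strongly, as $z\to z_0$ vertically from either
side. This is a contradiction.

Finally, consider a direct integral of representations in which $\Om$ acts by
scalars. There $\Om$ acts on the vectors $\pi(F)v$, $F\in C_c^\infty(G)$, as a
multiplication operator. These vectors form a core both for $\Omb$ and for that
operator. So $\Omb$ is normal, and any $\pi_1\otimes\pi_2$ similar to such an
integral satisfies (1).
\end{proof}

\begin{rem}
(i) Similar unitary representations are unitarily equivalent, by polar
decomposition. For $\pi^+_{k_1}\otimes\pi^-_{k_2}$ with $k_1,k_2>0$, conditions (A)
and (B) hold automatically, and \eqref{decomp} is the decomposition of
\cite[Thm.~2.2]{GK}. For other unitary pairs it should be compared with
\cite{Puk}, \cite{Rep}, \cite{Gr2}, \cite{TO}. The point of theorem \ref{main} is
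the non-unitary range.

(ii) The failure outside the tame range is not caused by our choice of Sobolev
exponents. If $\|e_n\|=(1+|n|)^{\tau_j}$ in $\pi_j$, with any real $\tau_1,\tau_2$,
then step 4 applies with $v_{(m)}$ divided by $|m|^{\tau_2}$.

(iii) Step 4 also applies if $\pi_1$ is irreducible of finite dimension $>1$. Then
$X$ is nilpotent and non-zero, so (1) fails. The remaining pairs, with a trivial
factor or two finite-dimensional factors, are classical.

(iv) Both degenerations occur for real labels. The product
$\pi^{3/8,3/4}\otimes\pi^{3/8,0}$ contains the indecomposable term with
$k=\frac34$. The product $\pi^{1/4,1/2}\otimes\pi^{1/4,0}$ of two tame
representations of $SL(2,\R)$ violates (B).
\end{rem}

\section{Continuous dual Hahn polynomials and unitarizability}
In this section we work out two special cases of theorem \ref{main}.

\subsection{Clebsch-Gordan coefficients for $\pi^+_{k_1}\otimes\pi^-_{k_2}$}
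We use the continuous dual Hahn polynomials \cite[\S1.3]{KS}
\[
S_n(\rho^2;a,b,c)=(a+b)_n(b+c)_n\F32{-n,\ b+i\rho,\ b-i\rho}{a+b,\ b+c}{1},
\]
and we normalize $e_{\pm(k+n)}=(\Ga(2k+n)/n!)^{1/2}f_{\pm(k+n)}$.

\begin{cor}\label{hahn}
The representation $\pi^+_{k_1}\otimes\pi^-_{k_2}$ is similar to a direct integral
of irreducible representations if and only if $\Re k_1>0$, $\Re k_2>0$ and none of
$k_1+k_2-\hf$ and $k_1-k_2+\hf+j$, $j\in\Z$, lies in $i\R\setminus\{0\}$. In that
case, with $\eps=k_1-k_2$,
\[
\pi^+_{k_1}\otimes\pi^-_{k_2}\cong\int^\oplus_{(0,\infty)}\pi^{i\rho,\eps}d\rho
\ \oplus\bigoplus_{\substack{j\ge0\\ \Re\eps-j>1/2}}\pi^+_{\eps-j}
\ \oplus\bigoplus_{\substack{j\ge0\\ -\Re\eps-j>1/2}}\pi^-_{-\eps-j},
\]
with the extra term $\pi^{1/2-k_1-k_2,\eps}$ if $\Re(k_1+k_2)<\hf$. For $n,p\ge0$
and $(a,b,c)=(\hf-\eps,\,k_1+k_2-\hf,\,\hf+\eps+p)$, the continuous component of
$e_{k_1+n+p}\otimes e_{-k_2-n}$ is
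\begin{equation}\label{cdh}
\frac{\Ga(a+i\rho)\Ga(b+i\rho)\Ga(c+i\rho)}{\Ga(2i\rho)}\,
\frac{S_n(\rho^2;a,b,c)}{\sqrt{n!\,\Ga(n+a+b)\Ga(n+a+c)\Ga(n+b+c)}}\,f_{\eps+p}.
\end{equation}
For $e_{k_1+n}\otimes e_{-k_2-n-p}$, interchange $k_1$ and $k_2$ in $(a,b,c)$ and
replace $f_{\eps+p}$ by $f_{\eps-p}$.
\end{cor}
\begin{proof}
If $\Re k_j>0$ and $\Re(k_1+k_2)\le\hf$, then $|\Re\eps|<\hf$. So the list in (B)
cannot contain $0$ twice, and the exception in theorem \ref{main} does not occur.
This gives the first two statements.

We have $w_{\pm k}(\pm\xi)=2^k\xi^{k-1/2}e^{-\xi}/\Ga(2k)$ for $\xi>0$. So for
$n=p=0$ the integral in \eqref{CG} is a gamma integral, and \eqref{cdh} follows.
For $n=0$ and $p>0$, apply $B^p$ and use \eqref{circle}. Finally, by \eqref{DeOm}
the vectors $F_n=f_{k_1+n+p}\otimes f_{-k_2-n}$ satisfy
\[
(\Om-\tfrac14+b^2)F_n=-A_nF_{n+1}+(A_n+C_n)F_n-C_nF_{n-1},
\]
with $A_n=(n+a+b)(n+b+c)$ and $C_n=n(n+a+c-1)$. For $\Om=\frac14+\rho^2$ this is
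the recurrence relation of the ${}_3F_2$-series above. The other case is the same,
with $C^p$ in place of $B^p$.
\end{proof}

\begin{rem}
(i) By the same recurrence, the component of $F_n$ in a discrete term with
$\Om=\frac14-\nu^2$ is that of $F_0$, multiplied by the ${}_3F_2$-series at
$i\rho=\nu$.

(ii) If there are no discrete terms, then for each $p$ the coefficients in
\eqref{cdh} form a Riesz basis of $L^2(0,\infty)$, with constants independent of
$p$. This replaces the orthogonality relations used in \cite{GK}.

(iii) The element $X_c$ of \cite[\S3]{GK} is conjugate under $G$ to a multiple of
$H$. So for complex labels its eigenvectors form Riesz bases, and they are coupled
by the same coefficients \eqref{CG}, \eqref{cdh}.
\end{rem}

\subsection{Uniformly bounded representations}
The representations $\pi^{\nu,0}$, $|\Re\nu|<\hf$, are the spherical uniformly
bounded representations of $SL(2,\R)$ from \cite{KuS}. They are similar to unitary
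representations only if $\nu\in\R\cup i\R$.

\begin{cor}
Let $0\le\Re\nu_1,\Re\nu_2<\hf$. Then $\pi^{\nu_1,0}\otimes\pi^{\nu_2,0}$ is
similar to a unitary representation if and only if $\Re(\nu_1+\nu_2)<\hf$ or
$\nu_1+\nu_2\in\R$. In particular this always holds for $\nu_2=\overline{\nu_1}$.
\end{cor}
\begin{proof}
Condition (B) only excludes $\nu_1+\nu_2-\hf\in i\R\setminus\{0\}$. We have
$K_\pm=\{1,2,\dots\}$, so all terms of \eqref{decomp} are unitary, except possibly
$\pi^{\nu_0,0}$ with $\nu_0=\nu_1+\nu_2-\hf$. This term occurs for $\Re\nu_0>0$,
and it is unitary if $\nu_0$ is real. Conversely, if the tensor product is similar
to a unitary representation, then $\Omb$ is similar to a self-adjoint operator. So
(B) holds, and the eigenvalue $\frac14-\nu_0^2$ is real if it occurs.
\end{proof}

\end{document}
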